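# Coexistence in every dimension for the death and birth of the fittest process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players on $\mathbb Z^d$ use one of two strategies and imitate their fittest neighbor. Foxall and Lanchier proved long-range coexistence when $d=1$ and $a_{11}=a_{22}<a_{12}=a_{21}$. We prove it in every dimension, on the whole open region $\max(a_{11},a_{22})<\min(a_{12},a_{21})$. We also prove their conjecture on the one-dimensional nearest-neighbor process, with a rate of convergence, and sharpen their bootstrap-percolation criterion to a necessary and sufficient one.

## 1. Model and results

Write $|\cdot|$ for the Euclidean norm and $B(x,n)=\{y\in\mathbb Z^d:\|y-x\|_\infty\le n\}$. Fix a range $M\ge1$. The *window* of $x$ is $W_x=B(x,M)$, and its other sites are the *neighbors* of $x$. Put $V=(2M+1)^d$ and $N=V-1$.

In a configuration $\xi:\mathbb Z^d\to\{1,2\}$, the payoff of $x$ is the sum of $a_{\xi(x)\xi(y)}$ over its neighbors $y$. Each site has a rate-one Poisson clock. When the clock rings, the site adopts the type of its neighbor with the largest payoff. Ties between the types are settled by a fair coin. This is the process of [1], with payoffs multiplied by $N$.

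A *product measure* will always be translation invariant with positive densities of both types. Strategy 1 *wins* if $P(\xi_t(x)=1)\to1$ for every $x$.

### Previous results

The best results I know for this process are those of Foxall and Lanchier [1]. For product initial measures they proved the following.

* **Theorem 2.1 of [1].** Strategy 1 survives if $a_{11}>\max(a_{21},a_{22})$. It wins if $(N-1)a_{11}+\min(a_{11},a_{12})>N\max(a_{21},a_{22})$.
* **Theorem 2.2 of [1].** The strategies coexist if $d=1$, $a_{11}=a_{22}<a_{12}=a_{21}$, and $M$ is large.
* **Theorem 2.4(1) of [1].** For $M=d=1$, strategy 1 wins if $a_{11}+a_{12}>a_{22}+\max(a_{21},a_{22})$ and $2a_{11}>a_{21}+a_{22}$.

They left coexistence open for $d\ge2$ and for asymmetric payoffs. They conjectured that strategy 1 still wins when the last inequality above is reversed.

### New results

**Theorem 1.** *Let $d\ge1$ and $\max(a_{11},a_{22})<\min(a_{12},a_{21})$. For every sufficiently large $M$ there are $C,\gamma>0$ with the following property. From any initial configuration containing two neighboring 1s and two neighboring 2s,*
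$$\limsup_{t\to\infty}P(\xi_t\text{ is constant on }B(x,r))\le C\exp(-\gamma r)\quad\text{for all }x,r,$$
$$\liminf_{t\to\infty}P(\xi_t(x)\ne\xi_t(y))>0\quad\text{for all }x\ne y.$$
*The same holds from product measures. There is a translation invariant stationary distribution that gives no mass to the two constant configurations.*

This covers all leader games and all battles of the sexes.

**Theorem 2.** *Let $M=d=1$, $2a_{11}\le a_{21}+a_{22}$, and $a_{11}+a_{12}>a_{22}+\max(a_{21},a_{22})$. From a product measure, strategy 1 wins. More precisely, for large $t$,*
$$P(\xi_t(x)=2)\le C\,\frac{(\log\log t)^3}{\log t}.$$

This proves the conjecture in the sense of winning defined above; almost sure fixation is not claimed. For a related constrained Ising chain, a decay of order $1/\log t$ was predicted non-rigorously in [2].

**Theorem 3.** *Let $d,M\ge1$ and $a_{11}>\mu:=\max(a_{21},a_{22})$. From a product measure, strategy 1 wins if and only if*
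$$(N-1)a_{11}+a_{12}\ge(N-1)\mu+a_{22}.\tag{1}$$

Simulations reported in [1] also suggest coexistence in hawk–dove games. That question remains open for product measures. Theorem 1 as stated is false for some of these games; see the end of Section 5.

Theorem 1 has three ingredients. A deterministic lemma shows that the process can be steered locally to a periodic pattern. This allows a thin tip of 1s to form at the edge of any large region of 2s. That event is very unlikely, but the tip then travels far enough to compensate.

## 2. Steering

In Sections 2–5 we assume the hypothesis of Theorem 1 and take $M$ large. In Sections 2–4, the constants $C,\delta,\kappa>0$ do not depend on $M$.

Let $c(x)$ be the number of 1s in $W_x$. A 1 at $x$ has payoff $p(c(x))$ and a 2 has payoff $q(c(x))$, where
$$p(c)=(c-1)a_{11}+(V-c)a_{12},\qquad q(c)=ca_{21}+(N-c)a_{22}.$$
The function $p$ is strictly decreasing and $q$ is strictly increasing. Let $K$ be the largest integer with $p(K)\ge q(K-1)$. Then
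$$q(K-1)\le p(K),\qquad p(K+1)<q(K),\tag{2}$$
and $K/V\to(a_{12}-a_{22})/(a_{12}-a_{22}+a_{21}-a_{11})\in(0,1)$. From (2) we get:

**(Low density)** If $u$ has a neighbor of type 1, and $c<K$ at all neighbors of $u$, then an update at $u$ yields type 1.

A flip is *legal* if its rate is positive, hence at least $1/2$. Consider a legal sequence of $m$ flips, and a finite set $\mathcal B$ containing $B(u,2M)$ for each flipped site $u$. The probability that, during a time $t$, the only rings in $\mathcal B$ are those performing this sequence is at least
$$\exp(-t\,\#\mathcal B)\,\frac{(t/2)^m}{m!}.\tag{3}$$

A *checkerboard* is a cube $y+\{0,1\}^d$ on which the types alternate. A *template* is a configuration $T$ such that:

* $T$ has period $2M+1$ in each coordinate and has $K$ ones per period, so every window contains exactly $K$ ones;
* every cube of side $M$ contains at least $\kappa V$ disjoint checkerboards.

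For small $\kappa$, templates exist with prescribed values at any three sites that are distinct modulo $2M+1$. Indeed, place checkerboards on a grid of large constant spacing in one period, and discard those meeting the prescribed sites. Then fill the remaining sites to obtain $K$ ones.

**Lemma 4.** *Suppose $\xi$ agrees with a template $T$ at some 1 and some 2 in $B(x,n)$. Then a legal sequence of flips in $B(x,n+5MV)$, each bringing a site into agreement with $T$, makes the configuration equal to $T$ on $B(x,n)$.*

*Proof.* Call a site an *error* if it disagrees with $T$. Legally correct errors in $B(x,n+5MV)$ until no such correction is possible. In the resulting configuration, call $v$ *active* if $W_v$ contains an error.

We claim that two active sites $y,y'\in B(x,n+2M)$ with $|y-y'|=1$ have the same type. Suppose not. We have $|c(y)-c(y')|\le CM^{d-1}$, and $|p(K)-q(K)|\le C$ by (2). So one of the two sites has payoff at least $p(K)-CM^{d-1}$.

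Rank sites by payoff, breaking ties between types in favor of type 1. Starting from that site, repeatedly move to an active site of higher rank within sup-distance $2M$. There are at most $2V$ ranks. We therefore stop at a site $z$ with $W_z\subset B(x,n+5MV)$, whose rank is maximal among the active sites of $B(z,2M)$.

All neighbors of an error are active. Hence an error in $W_z$ of the type opposite to $z$ could legally copy $z$. So all errors in $W_z$ have the type of $z$. Let $m\ge1$ be their number. The payoff of $z$ is $p(K+m)$ or $q(K-m)$, according to its type, and it is at least $p(K)-CM^{d-1}$. Thus $m\le C'M^{d-1}<\kappa V$.

By (2), $z$ ranks strictly below every 1 with $c\le K$ and every 2 with $c\ge K$. Consequently, for active $v\in W_z$,
$$c(v)\ge K+1\ \text{ if $v$ has type 1},\qquad c(v)\le K-1\ \text{ if $v$ has type 2}.\tag{4}$$

Take an error $u\in W_z$. The set $W_u\cap W_z$ consists of active sites and contains a cube of side $M$. Since $m<\kappa V$, it contains an error-free checkerboard $v+\{0,1\}^d$. By (4),
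$$\Big|\sum_{\omega\in\{0,1\}^d}(-1)^{\omega_1+\dots+\omega_d}\,c(v+\omega)\Big|\ge2^d.$$
On the other hand, the sum telescopes in each coordinate. What remains is a signed sum of $2^d$ indicators of type 1, with half of the signs positive. Its absolute value is at most $2^{d-1}$. This contradiction proves the claim.

Now suppose $B(x,n)$ contains an error $u$, and fix $v\in B(x,n)$. By the claim, the configuration is constant on $W_u$. So every cube of side $M$ in $W_u$ contains an error of the same type as $u$.

If $v\notin W_u$, choose such an error $u'$ in $u+\prod_i s_i[1,M]$, where $s_i\in\{\pm1\}$ and $s_i(v_i-u_i)\ge0$. Each coordinate either moves toward $v_i$ without passing it, or ends within $M$ of $v_i$. Iterating, we stay in $B(x,n+M)$ and reach an error whose window contains $v$. Thus $v$ has the type of $u$, and the configuration is constant on $B(x,n)$. This is impossible, since the two sites that initially agreed with $T$ were never flipped. ∎

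## 3. Creating a thin tip

Put $k=0$ if $d=1$, and $k=4(d^2+d+1)$ otherwise. Define
$$\Lambda=64\cdot16^k,\qquad r_0=\Lambda\sqrt d,\qquad D=\lceil2r_0\rceil,$$
$$r_j=\exp\big(M^{(j+2)/4}\big)\quad(1\le j\le k+1),\qquad L=r_{k+1},\qquad R^*=(10LM)^2.$$

A 1 is *paired* if it has a neighbor of type 1. For a site $x_0$ and a unit vector $e$, set
$$\mathcal W=\{v:\ |v-x_0|\le5LM,\ \ (v-x_0)\cdot e-\tfrac14|v-x_0|+DM>0\}.$$
We call $(x_0,e)$ a *tip* if $x_0$ has type 1 and $\mathcal W$ contains at most $D$ ones, all paired and all in $B(x_0,DM)$.

**Lemma 5.** *Let $x$ be a 1 nearest to the origin. Suppose $|x|\ge R^*$, and put $e=-x/|x|$. With probability at least $L^{-1/2}$, a tip $(x_0,e)$ with $(x_0-x)\cdot e\ge0$ and $|x_0-x|\le L$ appears by time $M$.*

*Proof for $d\ge2$.* Call $(v-x)\cdot e$ the height of $v$. Every initial 1 satisfies $|v|\ge|x|$, so those within distance $10LM$ of $x$ have height at most 1.

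Some site at distance 1 from $x$ has type 2. Choose a template $T$ agreeing with the configuration there and at $x$, and apply Lemma 4 with $n=3dM$. Let $o$ be a highest 1 in $B(x,6MV)$ afterwards. Each corner cube of side $M$ in $B(x,n)$ contains a 1, so $o$ has height at least $2dM$. Within distance $10LM$ of $x$, no 1 is higher than $o$, and every 1 of height greater than 1 is also a 1 of $T$.

Choose $s\in\{\pm1\}^d$ with $s\cdot e=\|e\|_1$. We flip $w_j=o+jMs$ for $j=1,\dots,D$ in turn. Any $v\in W_{w_j}$ is at least as high as $o$, so all of $W_v$ has height greater than 1. The cube $v+\prod_i s_i[1,M]$ contains at least $\kappa V$ ones of $T$, but no actual 1s other than the $w_i$. Hence
$$c(v)\le K-\kappa V+D<K,$$
and the flips are legal by (Low density). For $x_0=w_D$, all of $\mathcal W$ is higher than $o$. So $(x_0,e)$ is a tip.

Apply (3) with $t=1/V$ and $\mathcal B=B(x,7MV)$, which has $O(M^{d^2+d})$ sites. The whole sequence occurs with probability at least $\exp(-M^{d^2+d+1})\ge2L^{-1/2}$.

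We must also prevent 1s from entering $\mathcal W\setminus\mathcal B$ during this time. A site $v$ in that set is at distance at least $|v-x_0|/4$ from the initial 1s. To become a 1, it requires a time-ordered chain of
$$n_v=\lceil|v-x_0|/(4M\sqrt d)\rceil\ge\delta V$$
rings at successively neighboring sites outside $\mathcal B$, ending at $v$. Such a chain has probability at most $(Vt)^{n_v}/n_v!=1/n_v!$. The sum over $v$ is less than $1/2$, and these clocks are independent of those in $\mathcal B$.

*Proof for $d=1$.* As in [1], we use the rightmost 1. Say $e=1$, and suppose first that there are no 1s to the right of $x$. Put $H=\lceil\sqrt M\rceil$. With probability $\exp(-2H)$ the clock at $x$ is silent until time $2H$. Condition on this event.

While $c(x)>K+H$, let $Z$ be the $H$-th rightmost 1 in $[x-M,x)$. If $u\in[Z,x+M]$, the window of every type 1 neighbor of $u$ contains $[x-M,Z]$. Such a neighbor has payoff at most $p(K+1)$. Also, $x+1$ or $x+2$ is a type 2 neighbor of $u$ with payoff at least $q(K)$. So all updates in $[Z,\infty)$ yield type 2.

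Thus $Z$ never increases, and it decreases at rate $H$. This phase lasts at most $M/H\le H$ in expectation. With unconditional probability at least $\frac12\exp(-2H)$, we therefore reach by time $2H$ a state in which $x$ is the rightmost 1 and $c(x)\le K+H$.

Now suppose $p(c(x))<q(c(x+1))$, so that $c(x)\ge K$. Let $y$ be the second rightmost 1. Every type 1 neighbor $z$ of $y$ has $c(z)\ge c(x)$. Indeed, $W_z\supset[x-M,x]$ if $z\ge x-M$, and $W_z\supset\{z\}\cup[x-M,y]$ otherwise. Since $x+1$ is a neighbor of $y$, flipping $y$ is legal.

After at most $H+1$ such flips, $p(c(x))\ge q(c(x+1))$. As $c$ is nonincreasing on $[x,\infty)$, we may then flip $x+M$. By (Low density) we may next flip $x+2M,\dots,x+DM$, creating a tip. By (3) with $t=1/V$, the total probability is $\exp(-O(\sqrt M\log M))\ge2L^{-1/2}$.

Finally, restore any 1s to the right of $x$. They lie beyond $x+10LM$. Discrepancies travel at most $2M$ per ring, so the same chain count shows that they reach $x+6LM$ by time $M$ with probability less than $L^{-1/2}$. ∎

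## 4. A tip travels far

**Lemma 6.** *Start from any configuration with a tip $(x_0,e)$. With probability $1-o(1)$ as $M\to\infty$, uniformly in the configuration, a paired 1 appears by time $L/(1000\sqrt d)$ at a site $v$ with*
$$(v-x_0)\cdot e\ge LM/3,\qquad|v-x_0|\le2LM.$$

A thin front moves fast, but it may stall at rare places, become dense, and be blocked. We show that it goes around these places. The idea of surrounding obstacles scale by scale is related to the encapsulation argument of Sidoravicius and Stauffer [4]; we use no result from that paper.

*Proof.* Put $\ell=\lfloor M/2\rfloor$. In this proof, $x\in\mathbb Z^d$ labels the *block* $x_0+\ell x+[0,\ell)^d$. Let $\tau(x)$ be the first time that block contains a 1. Let $\Gamma_x$ be the union of the blocks $z$ with $|z-x|\le2r_0$, and let $\sigma(x)$ be the first time $\Gamma_x$ contains a 1.

Fix $\varepsilon\in(0,1)$, independent of $M$, with $2\varepsilon\,\#\Gamma_x\le K/4$. For $0\le j\le k$, put
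$$\beta_0=\frac{\varepsilon}{2r_0},\qquad\alpha_0=\frac{\beta_0}{\Lambda},\qquad\beta_j=2^{-j}\beta_0,\qquad\alpha_j=8^j\alpha_0.$$
Then $\beta_j\ge64\alpha_j$ and $\alpha_k\le1/(1000\sqrt d)$.

**Step 1: bad blocks.** Call $x$ *$0$-bad* if $\sigma(x)<\infty$ and, during $(\sigma(x),\sigma(x)+2\varepsilon]$, one of the following happens:

* there are more than $K/2$ rings in $\Gamma_x$;
* some block of $\Gamma_x$ has no ring during some subinterval of length $\alpha_0/4$.

For $j<k$, consider the radii $\rho=100^i\Lambda r_j$ with $i\ge1$ and $3\rho\le r_{j+1}$. Their number $n_j$ is at least $\delta\log r_{j+1}$. Call $x$ *$(j+1)$-bad* if, for each such $\rho$, the annulus $\{z:\rho/2\le|z-x|\le3\rho\}$ contains a $j$-bad block.

We claim that if $x_1,\dots,x_m$ are pairwise more than $4r_j$ apart, then
$$P(x_1,\dots,x_m\text{ are all $j$-bad})\le r_{j+1}^{-2dm}.\tag{5}$$

Let $j=0$. Given the past at time $\sigma(x)<\infty$, the probability that $x$ is bad is a constant $\eta\le\exp(-\delta V)$, by Poisson tail bounds. Define $Z^i_t=\eta$ before $\sigma(x_i)$, and $Z^i_t=P(x_i\text{ is $0$-bad}\mid\mathcal F_t)$ from then on. By the strong Markov property, $Z^i$ is a bounded martingale that is a stochastic integral against the compensated clocks of $\Gamma_{x_i}$. These sets are disjoint, so $\prod_iZ^i$ is a martingale. The probability in (5) is therefore at most $\eta^m\le r_1^{-2dm}$.

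For the induction step, choose one $j$-bad block in each annulus around each $x_i$. The chosen blocks are pairwise more than $4r_j$ apart. A union bound gives
$$\big((3r_{j+1})^d\,r_{j+1}^{-2d}\big)^{n_jm}\le\exp\big(-\delta mM^{(j+3)/2}\big)\le r_{j+2}^{-2dm}.$$
This proves (5).

**Step 2: a deterministic property.** Call $x$ *$0$-clear* if $\Gamma_x\subset\mathcal W$. For $j\ge1$, call $x$ *$j$-clear* if all blocks within distance $2r_j$ of $x$ lie in $\mathcal W$ and have $\tau>0$. We prove that every $j$-clear block $x$ that is not $j$-bad and has $\tau(x)<\infty$ satisfies:

**$(P_j)$** For every unit vector $f$ there are $t\in[0,r_j]$ and a block $z$ such that
$$\tau(z)+\beta_j|z-x-tf|<\tau(x)+\alpha_jt.$$

We use $(P_j)$ through the following consequence.

**(∗)** Suppose $G:\mathbb R^d\to\mathbb R$ is $\beta_j$-Lipschitz, $x$ minimizes $\tau+G$ over all blocks, and $x$ satisfies $(P_j)$. Then no unit vector $f$ satisfies $G(x+tf)\le G(x)-\alpha_jt$ for all $t\in[0,r_j]$.

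Otherwise the block $z$ given by $(P_j)$ would have a smaller value of $\tau+G$.

*The case $j=0$.* If $\tau(x)>\sigma(x)+\varepsilon$, take $t=0$ and a block $z$ of $\Gamma_x$ with $\tau(z)=\sigma(x)$.

Otherwise take $t=r_0$, and let $z$ be a lattice point nearest to $x+r_0f$. Join $x$ to $z$ by at most $r_0+1$ steps of sup-length 1, within the box they span. Sites in consecutive blocks of this path are neighbors. Every site within sup-distance $3M$ of the path lies in $\Gamma_x$.

Until time $\sigma(x)+2\varepsilon$, the set $\Gamma_x$ holds at most $D+K/2<K$ ones. By (Low density), paired 1s on the path persist during this time, and any ring in the next block creates a paired 1 there. Block $x$ contains a paired 1 at time $\tau(x)$. Since $(r_0+1)\alpha_0/4\le\varepsilon$, we get
$$\tau(z)\le\tau(x)+(r_0+1)\alpha_0/4<\tau(x)+\alpha_0r_0/2.$$
Also $\beta_0|z-x-r_0f|\le\beta_0\sqrt d/2=\alpha_0r_0/2$. This gives $(P_0)$.

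*From $j$ to $j+1$.* Translate space and time so that $x=0$ and $\tau(x)=0$. Choose $\rho$ whose annulus contains no $j$-bad block. All blocks of this annulus are $j$-clear. If $(P_{j+1})$ does not already hold with $t=0$, then
$$\tau(z)\ge-\beta_j|z|/2\quad\text{for all }z.\tag{6}$$

Every block that is invaded after the initial time has a block within distance $3\sqrt d$ with strictly smaller $\tau$. Follow such predecessors from $x$. As $x$ is $(j+1)$-clear, we reach a block $z_0$ with $\tau(z_0)\le0$, within distance $r_j$ of a point $y_0$ with $|y_0|=\rho$.

Choose $y_1,\dots,y_{56}=\rho f$ on the same sphere with $|y_i-y_{i-1}|\le\rho/16$. We construct blocks $z_i$ with
$$|z_i-y_i|\le r_j,\qquad\tau(z_i)\le i\alpha_j\rho/8.$$
Given $z_{i-1}$, let $z_i$ minimize $\tau+G_i$, where
$$G_i(z)=\alpha_j|z-y_i|+(\beta_j-\alpha_j)\big(|z-y_i|-\rho/8\big)_+.$$
A minimizer exists because $\tau$ is bounded below. Since $|z_{i-1}-y_i|\le\rho/8$,
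$$\tau(z_i)+G_i(z_i)\le i\alpha_j\rho/8\le\beta_j\rho/8.$$
This gives the required bound on $\tau(z_i)$. Combined with (6) and $G_i(z)\ge\beta_j(|z-y_i|-\rho/8)$, it also gives $|z_i-y_i|\le|z_i|/2+\rho/4$. Hence $\rho/2\le|z_i|\le5\rho/2$, and $z_i$ satisfies $(P_j)$. Applying (∗) in the direction of $y_i$ shows that $|z_i-y_i|\le r_j$.

Finally, since $\rho>\Lambda r_j$,
$$\tau(z_{56})+\beta_{j+1}|z_{56}-\rho f|\le7\alpha_j\rho+\beta_0r_j<\alpha_{j+1}\rho.$$
This is $(P_{j+1})$ with $t=\rho$.

**Step 3: conclusion.** Return to the original block coordinates. By (5), with probability $1-o(1)$, for each $j\le k$ no block with $|x|<20r_{j+1}$ is $j$-bad. Work on this event. Let $x$ minimize $\tau+G$, where
$$G(y)=\alpha_k\big(|y|-2\min(y\cdot e,L)\big).$$
As $\tau(0)+G(0)=0$, we have $|x|\le2\min(x\cdot e,L)$ and $\tau(x)\le\alpha_kL$.

The expression required to be positive in the definition of $\mathcal W$ is $\frac54$-Lipschitz in $v$. At $v=x_0+\ell x$ it is at least $\ell(|x|/4+2D)$. Hence all blocks within distance $|x|/10+D$ of $x$ lie in $\mathcal W$.

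Let $j$ be the least index with $|x|<20r_{j+1}$. If $j\ge1$, then $2r_j\le|x|/10$, while the initial 1s of $\mathcal W$ lie within $O(D)$ blocks of block $0$. So in every case $x$ is $j$-clear, and it satisfies $(P_j)$.

The function $G$ is $3\alpha_k$-Lipschitz, and $3\alpha_k\le\beta_j$. Thus (∗) with $f=e$ forces $x\cdot e>L-r_k$. The first 1 to appear in block $x$ is paired and has the required position. ∎

## 5. Proof of Theorem 1

Fix $M$ large. Constants may now depend on $M$. Let $R_t$ be the Euclidean distance from the origin to the nearest paired 1 at time $t$.

**Retreat is slow.** Choose a nearest paired 1 and one of its type 1 neighbors. The distance $R_t$ can increase only when one of these two sites, say $u$, flips. By (Low density), $B(u,2M)$ then contains at least $K$ ones. This box is covered by $4^d$ cubes of side $M+1$, so two of the remaining 1s are neighbors. The increase is therefore at most $J=3M\sqrt d$.

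The rings of the two predictably chosen clocks form a rate-two Poisson process $\Pi$, and
$$R_t-R_s\le J(\Pi_t-\Pi_s)\qquad(s\le t).\tag{7}$$

**Advance is fast.** Put $t_1=L/(500\sqrt d)$. Let $\mathcal E$ be the event that $R_t\le R_s-LM/4$ for some $s<t\le t_1$. We claim that $P(\mathcal E)\ge1/2$ whenever $R^*+LM\le R_0<\infty$.

Make an attempt at each time $s\in\{0,M,2M,\dots\}$ with $s\le t_1/2-M$. If $\mathcal E$ has not yet occurred, then $R_s\ge R^*+3LM/4$. Let $x$ be a 1 nearest to the origin at time $s$, paired or not.

* If $|x|<R^*$, all 1s in $B(x,3M)$ are unpaired, so there are at most $6^d$ of them. Any neighbor of $x$ may then legally become a 1. By (3) with $t=1/V$, this happens with probability at least $L^{-1/2}$, and it causes $\mathcal E$.
* If $|x|\ge R^*$, Lemma 5 produces a tip with probability at least $L^{-1/2}$.

The number of attempts is of order $L/M$, so one succeeds with probability $1-o(1)$. If the first success is a tip, apply the strong Markov property and Lemma 6. With probability $1-o(1)$, a paired 1 appears by time $t_1$ at a site $v$ with $(v-x)\cdot e\ge LM/3$ and $|v-x|\le3LM$. Then
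$$|v|\le|x|-(v-x)\cdot e+\frac{|v-x|^2}{2|x|}\le R_s-LM/4.$$
This proves the claim.

**Tightness.** By (7),
$$R_{t_1}-R_0\le J\Pi_{t_1}-\tfrac14LM\,\mathbf 1_{\mathcal E}.$$
When $R_0\ge R^*+LM$, the right side has mean at most $-LM/10$. Its exponential moments are bounded uniformly in the initial configuration. So there are $\gamma>0$, $\lambda<1$ and $C$ such that, whenever $R_0<\infty$,
$$E\exp(\gamma R_{t_1})\le\lambda\exp(\gamma R_0)+C.$$
Iterating, and using (7) between multiples of $t_1$, gives $\limsup_tE\exp(\gamma R_t)\le C'$. The same argument applies to type 2 and to any choice of origin. Markov's inequality gives the first assertion.

**Two prescribed sites.** Fix $x\ne y$. Choose $r\ge\max(M,|x-y|)$ so large that, for large $t$, the configuration $\xi_{t-1}$ is nonconstant on $B(x,r)$ with probability at least $1/2$. On that event, two sites of $B(x,r)$ at distance 1 have different types. So Lemma 4 steers the configuration to some template $T$ on $B(x,r)$.

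Apply Lemma 4 again, with a template that differs from $T$ at $x$ but agrees with it at a 1 and a 2 in $W_x\setminus\{x\}$. During this second sequence $x$ flips. Just before or just after that flip, $x$ and $y$ have different types. The number and locations of the flips up to that point are bounded. By (3), they occur during $[t-1,t]$ with probability bounded below. This gives the second assertion.

Both bounds are uniform in the initial configuration, so Fatou's lemma extends them to product measures. Any limit point of the time-averaged laws, started from a product measure, is stationary and translation invariant. By the first assertion it gives no mass to the constant configurations. ∎

**Remark (hawk–dove).** Put $g=3\cdot2^d$ and $(a_{22},a_{12},a_{11},a_{21})=(1-g,\frac32-g,0,1)$. Take $M\equiv1\pmod3$ large, and let $n=\lceil N/g\rceil$. Since $N$ is even and not divisible by 3, we have $a_{12}<N-ng<0$. Place $n+1$ twos in a cube $Q$ of side $M+1$, with 1s elsewhere.

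While there are at least $n+1$ twos, all in $Q$, their payoffs are negative. Every site outside $Q$ has a type 1 neighbor with payoff 0, so it cannot flip. When there are exactly $n+1$ twos, none can flip, since their type 1 neighbors have payoff at most $a_{12}$. So the 2s stay in $Q$ forever, and the conclusions of Theorem 1 fail.

## 6. Proof of Theorem 2

The notation of this section is independent of Sections 2–5. A *run* is a maximal interval of one type. The hypotheses imply $a_{12}>a_{11}$. Comparing payoffs gives three rules:

1. A 2 with a type 1 neighbor flips at rate one.
2. A 1 with two type 2 neighbors flips at rate one.
3. In a 1-run of length two, an end next to a 2-run of length at least two cannot flip.

Densities below are expected numbers per site. Let $\rho(t)$ be the density of 2-runs, which equals that of 1-runs. Let $s_i(t)$ be the density of $i$-runs of length one. The *deficit* of an end of a 1-run of length at least two is one minus its flip rate. Let $b(t)\ge0$ be the expected total deficit per site.

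The 1s flip at total rate $2\rho-s_1-b$ per site, and the 2s at rate $2\rho-s_2$. Put $h(t)=P(\xi_t(0)=2)+\rho(t)\le1$. Then
$$\rho'=-s_1-s_2,\qquad h'=-2s_1-b.\tag{8}$$

**Step 1: runs are not too long.** Let $\theta$ be the initial density of 1s. For $t\ge1$ and integers $i\ge1$, we show that
$$h(t)\le12i\sqrt t\,\rho(t)+(1-\theta^2/2)^i.\tag{9}$$
The argument is a one-sided version of voter model duality.

Call an edge *full* if both its endpoints have type 1. Let $\varphi_t(A)$ be the probability that no edge of $A$ is full at time $t$. For a finite set $A$ of vertex-disjoint edges,
$$\partial_t\varphi_t(A)\le\sum_{a\in A}\sum_\pm\big[\varphi_t\big((A\setminus\{a\})\cup\{a\pm1\}\big)-\varphi_t(A)\big].$$
This inequality holds configuration by configuration for the generator. If no edge of $A$ is full, each pair $(a,\pm)$ with $a\pm1$ full gives a distinct 2 whose flip fills $a$, and rule 1 applies. If exactly one edge $a$ is full, each of its endpoints can flip only if the corresponding edge $a\pm1$ is not full. If two or more are full, no single flip changes the indicator.

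Take $i$ consecutive intervals of $\lceil10\sqrt t\rceil$ sites. From a middle edge of each, run an independent walk that jumps at rate one in each direction. Delete a walk when it leaves its interval, and let $A_s$ be the set of surviving edges. Deleting an edge only increases $\varphi$, so $\varphi_t(A_0)\le E\varphi_0(A_t)$.

By Doob's inequality, each walk survives with probability at least $1/2$. Hence $\varphi_t(A_0)\le(1-\theta^2/2)^i$. A 2 either has no 1 among the next $r=i\lceil10\sqrt t\rceil$ sites, or lies among the last $r$ sites of its run. The latter event has probability at most $r\rho$. This proves (9).

**Step 2: short runs are rare.** For an integer $\lambda\ge1$, let $\nu$ be $s_1$ plus the density of 2-runs of length at most $\lambda$. We show that
$$\int_t^\infty\nu(s)\,ds\le5\lambda^2\rho(t).\tag{10}$$

Give a 2-run of length $m$ the weight $u(m)=(2\lambda-m)_+^2$. Let $U\le4\lambda^2\rho$ be the density of weight, and write $\Delta$ for the discrete second difference.

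Apart from mergers, a run with $m\ge2$ shrinks at rate two and grows at rate at most two. Its contribution to $U'$ is thus at least $2\Delta u(m)\ge4\cdot\mathbf 1_{\{m\le\lambda\}}$. Mergers and runs of length one contribute at least $-12\lambda^2(s_1+s_2)$. Integrating and using (8) gives (10).

**Step 3: nearby long 2-runs create deficit.** For an integer $L\ge2$, put
$$w(m)=\sin\frac{\pi\min(m-1,L)}{2L},\qquad g(l)=(1-l/L)_+^3.$$
Then $w$ is nondecreasing, $g$ is nonincreasing, and at arguments at least 2,
$$\Delta w\ge-\frac{\pi^2}{4L^2}\,w,\qquad\Delta g\ge\frac6{L^2}\,g.$$

Consider a 1-run of length $l\ge2$ between 2-runs of lengths $m$ and $m'$. Give this triple the weight $f=w(m)g(l)w(m')$, and let $F$ be the density of weight. We claim that
$$F'\ge F/L^2-10b/L.\tag{11}$$

Since $w(1)=0$, for a lower bound we need only follow triples with $l,m,m'\ge2$. First suppose that each of their four interfaces moves in each direction at rate one. The outer left interface contributes $\Delta w(m)g(l)w(m')$. The inner left interface contributes $w(m')$ times
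$$w(m+1)g(l-1)+w(m-1)g(l+1)-2w(m)g(l)\ \ge\ g(l)\Delta w(m)+w(m)\Delta g(l).$$
Here the cross terms are nonnegative by monotonicity. With the two right interfaces, the total is at least $(12-\pi^2)f/L^2\ge f/L^2$.

The true dynamics differs in two ways. First, an outer 1-run of length one may vanish. This lengthens a 2-run by more than one, which can only increase $f$ further. Second, some rates are reduced by deficits. Each move changes $f$ by at most $5/L$, and each end belongs to at most two triples, so this costs at most $10b/L$. By rule 3, the middle run cannot shrink to length one. This proves (11).

Since $F$ is bounded, integrating (11) gives
$$LF(s)\le10\int_s^\infty\exp\big(-(t-s)/L^2\big)\,b(t)\,dt.\tag{12}$$

**Step 4: summing over scales.** Write $h_n=h(4^n)$. Suppose $n$ is large and $h_n\ge1/n$. Taking $i$ of order $\log n$ in (9) gives
$$\rho(t)\ge\frac{\delta h_n}{\sqrt t\,\log n}\qquad(1\le t\le4^n).\tag{13}$$

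Call $k$ *regular* if $\rho(4^{k+1})\ge\rho(4^k)/16$. As $\rho$ is nonincreasing, (13) at $t=4^n$ shows that at most $n/4+O(\log n)$ indices $k<n$ are irregular. So at least $n/3$ indices in $[n/4,n)$ are regular.

Fix such a $k$ and put $\lambda=\lfloor2^k/20\rfloor$. By (10), some $s\in[4^k,4^{k+1}]$ has $\nu(s)\le\rho(s)/8$. The 1-runs longer than $4/\rho(s)$ have density at most $\rho(s)/4$. Therefore the triples with $2\le l\le4/\rho(s)$ and $m,m'>\lambda$ have density at least $\rho(s)/2$.

Take $L=\max(\lambda,\lceil8/\rho(s)\rceil)$. By (13), $L\le C2^k\log n/h_n$. Hence
$$LF(s)\ge\frac{L\rho(s)}{16}\Big(\frac\lambda L\Big)^2\ge\frac{\delta' h_n^2}{\log^2n}.$$
Put $j=\lceil2\log_2n\rceil$ and split the integral in (12) at $4^{k+j}$. Since $b\le-h'$, we obtain
$$\frac{\delta' h_n^2}{\log^2n}\le10(h_k-h_{k+j})+10\exp(-n).$$

The last term is negligible because $h_n\ge1/n$. Sum over the regular $k$, using $\sum_{k\ge n/4}(h_k-h_{k+j})\le jh_{\lceil n/4\rceil}$. We conclude that for every large $n$,
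$$h_n\le\frac1n\qquad\text{or}\qquad h_n^2\le C\,\frac{\log^3n}{n}\,h_{\lceil n/4\rceil}.$$
Induction gives $h_n\le A\log^3n/n$ for $n\ge2$, with $A$ a large constant. Since $h$ is nonincreasing and bounds the density of 2s, Theorem 2 follows. ∎

## 7. Proof of Theorem 3

Following [1], call $x$ a *center* if $W_x$ contains only 1s. A center has a larger payoff than every 2, so it remains a center forever. Put $A=(N-1)a_{11}+a_{12}$.

**Sufficiency.** Assume (1). Suppose that for each coordinate vector $e_i$, one of $x\pm e_i$ is a center. Then all of $W_x$, except possibly one corner $u$, has type 1 forever.

While $u$ has type 2, the payoff of $x$ is $A$. Every type 2 neighbor of $u$ has $u$ among its own neighbors, so its payoff is at most $(N-1)\mu+a_{22}\le A$. Thus $u$ flips at rate at least $1/2$, and $x$ eventually becomes a center.

So the set of eventual centers is closed under the rule "add $x$ if, for each $i$, one of $x\pm e_i$ is present." Schonmann [3, Theorem 3.1] proved that the closure of an i.i.d. set of positive density under this rule is almost surely $\mathbb Z^d$.

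It remains to find such a set among the initial centers. Let $\theta$ be the initial density of 1s. Take independent Bernoulli($\eta$) variables $X_{x,y}$ for $y\in W_x$, where $1-(1-\eta)^V=\theta$. Give $y$ type 1 exactly when some $X_{x,y}=1$. This realizes the initial law. The sites $x$ with $X_{x,y}=1$ for all $y\in W_x$ form an i.i.d. set of centers.

**Necessity.** If (1) fails, then $a_{12}<a_{11}$. So every 1 with a type 2 neighbor has payoff at most $A$.

If $\mu=a_{22}$, the middle site of a window full of 2s has payoff $Na_{22}>A$. That window never changes.

If $\mu=a_{21}$, suppose the only 2s in $B(0,3M+1)$ are at $0$ and $e_1$. Every other site of $B(0,M+1)$ lies in the window of a center, so it keeps type 1 forever. Each of the two 2s has payoff $(N-1)a_{21}+a_{22}>A$, so they copy each other forever.

In both cases an event of positive probability keeps the origin at type 2 for all time. Hence strategy 1 does not win. ∎
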